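\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Smoothing $C^{1,0}$ foliations in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{codimension one foliation, flow, partition of unity, measured foliation, Denjoy blowup}
\subjclass[2020]{Primary 57R30}

\begin{abstract}
Kazez and Roberts proved that a $C^{1,0}$ foliation of a compact 3-manifold can be isotoped along a transverse flow to a $C^{\infty,0}$ foliation, with arbitrarily little motion of its tangent planes. Their argument is an induction over the cells of a flow box decomposition.

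We give a short proof in which the isotopy is defined on the whole manifold by one scalar equation. When the foliation is measured, the same equation produces a smooth measured foliation. Their theorem on Denjoy blowup is then obtained from an explicit series. All three proofs work in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Many of the foliations that arise in 3-manifold topology have a continuous tangent plane field and little additional smoothness. Calegari \cite{Cal} showed that the leaves of a topological foliation of a 3-manifold can always be made smooth by an isotopy. For some purposes one must also know where the isotopy takes the tangent planes. This is so in the work of Bowden \cite{Bo} and of Kazez and Roberts \cite{KR0}, which extends the Eliashberg--Thurston approximation theorem \cite{ET} to foliations of low regularity.

The required control is established in \cite{KR}. The basic result there, Theorem~4.1, says that a $C^0$ small, flow compatible isotopy takes any $C^{1,0}$ foliation to a $C^{\infty,0}$ foliation. The proof cuts the manifold into flow boxes and smooths near the vertical edges, then near the vertical faces subject to a holonomy constraint, and then in the interiors. Each stage needs a relative smoothing result that protects the earlier ones. Bowden \cite[\S\S2--3]{Bo} also observes that the leaves can be smoothed, and indicates an argument that goes one chart at a time, using bump functions. An induction over a triangulation is used by Bowden and Massoni \cite{BM} for the related problem of smoothing conjugacies. Earlier, Ennis \cite{En} smoothed foliations whose local first integrals have a continuous positive derivative along a transverse flow, a hypothesis not available here.

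It is easy to smooth a foliation in one chart, by moving each point $p$ along the flow $\phi$ for a suitable time $u_i(p)$. The difficulty is to combine these motions and keep the leaves in order. The average $\sum\chi_iu_i$ with respect to a partition of unity need not do so. On a flow line it gives a map whose derivative is formally $\sum\chi_i(1+u_i')+\sum\chi_i'u_i$, and the first sum, although positive, may be smaller than the error represented by the second.

The point of this paper is that the difficulty disappears if the partition of unity is evaluated \emph{where the point arrives}. We move $p$ for the time $s$ that solves
\[
s=\sum_i\chi_i(\phi_sp)\,u_i(p).
\]
Two points competing for the same destination are then compared using the same weights, so their order is preserved. Moreover, each new leaf is locally the zero set of a smooth function. No decomposition, induction, relative statement or holonomy constraint is needed. The only tools are Bernstein's polynomial approximation and the implicit function theorem. For a single leaf, the construction amounts to the familiar smoothing of a hypersurface by patching local defining functions.

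Definitions are collected in \S2, and smoothing in a single flow box is carried out in \S3. The main theorem is proved in \S4. In \S5 we check that the same proof gives the theorem of \cite{KR} on measured foliations, and hence its extension of Tischler's theorem \cite{Ti}. In \S6 we reprove the enhancement in \cite{KR} of Dippolito's Denjoy blowup \cite{Di}. The argument there sums small pushes along the flow, a device used by Burago and Ivanov \cite{BI} to separate the leaves of a branching foliation. We do not revisit the auxiliary statements in \cite{KR} about holonomy neighborhoods. No result of \cite{KR} is used.

\section{Codimension one foliations and transverse flows}

\noindent{\bf Conventions:} $M$ is a compact smooth Riemannian $n$-manifold, $n\ge2$, and $\F$ is a transversely oriented, codimension one, $C^{1,0}$ foliation of $M$. Thus the leaves are $C^1$ immersed and $T\F$ is continuous. We fix a smooth transverse flow $\Phi$, with generator $X$ and time $s$ map $\phi_s$. As in \cite{KR}, $\partial M$ consists of a horizontal part $\partial_hM$, which is a union of leaves, and a vertical part, to which $X$ is tangent. Either part may be empty, and they meet along corners. Interiors are taken relative to $M$. We write $I=[0,1]$ and $D=I^{n-1}$.
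\smallskip

An isotopy $h_\lambda$, $\lambda\in I$, starting at the identity is {\sl flow compatible} if it preserves each flow line. To say that it can be chosen {\sl $C^0$ small} means that, for any $\epsilon>0$, it can be chosen so that every $T(h_\lambda\F)$ is uniformly within $\epsilon$ of $T\F$.

\begin{definition}
A {\sl flow box} is a subset $B\subset M$, with smooth coordinates $(x,z)$ near $B$ in which $X=\partial/\partial z$, of the form
\[
B=\{(x,f(x,t)) : x\in D,\ t\in I\}.
\]
Here $f$ and $\partial_xf$ are continuous, $f$ is strictly increasing in $t$, and the graph of each $f(\cdot,t)$ lies in a leaf. These graphs are the {\sl plaques} of $B$. If $B$ meets $\partial_hM$, we require that $z=0$ there.
\end{definition}

Every point is interior to a flow box: straighten $X$, and write the nearby leaves as graphs. We regard $t$ as a continuous function on $B$. Near a point interior to two flow boxes,
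\begin{equation}\label{overlap}
x'=\xi(x),\qquad t'=\theta(t),
\end{equation}
where $\xi$ is smooth and $\theta$ is continuous and increasing. So the maps $(x,t)\mapsto(x,f(x,t))$ form a $C^{\infty,0}$ atlas, in the sense of \cite[Definition~2.1]{KR}, as soon as all $x$-derivatives of each $f$ exist and are continuous in $(x,t)$. They form a smooth atlas if each $f$ is smooth with $\partial_tf>0$.

\begin{definition}
A {\sl displacement} on $M$, or on a flow box, is a continuous real valued function $u$ such that
\begin{enumerate}
\item $u$ vanishes on $\partial_hM$,
\item the differential $d_\F u$ along the leaves exists and is continuous, and
\item $a\mapsto a+u(\phi_ap)$ is strictly increasing along each flow segment.
\end{enumerate}
We set $\|u\|=\sup(|u|+|d_\F u|)$.
\end{definition}

\begin{lemma}[Displacements give isotopies]\label{isotopy}
If $u$ is a displacement on $M$, then $h_\lambda(p)=\phi_{\lambda u(p)}(p)$ is a flow compatible isotopy. Each $h_\lambda\F$ is $C^{1,0}$, and $T(h_\lambda\F)\to T\F$ uniformly on $I\times M$ as $\|u\|\to0$.
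\end{lemma}

\begin{proof}
Parametrize a flow line by time $a$, using all of $\mathbb R$ if it is periodic. Then $h_\lambda$ acts by $a\mapsto(1-\lambda)a+\lambda(a+u)$. This map is continuous and strictly increasing, fixes any endpoints, moves points a bounded distance, and commutes with translation by any period. So $h_\lambda$ is bijective on each flow line, and is a homeomorphism because $M$ is compact.

In a flow box, $h_\lambda$ takes the graph of $f(\cdot,t)$ to that of $f(x,t)+\lambda u(x,f(x,t))$. Heights and slopes change by continuous functions of size $O(\|u\|)$. The last assertion follows from the uniform continuity of $T\F$.
\end{proof}

\section{Flow boxes}

The following is the only local smoothing result we need.

\begin{lemma}[Smoothing in a flow box]\label{local}
Given a flow box $B$ and $\delta>0$, there is a polynomial $g(x,t)$, with $\partial_tg>0$ on $D\times I$, such that
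\[
u(x,f(x,t))=g(x,t)-f(x,t)
\]
is a displacement on $B$ with $\|u\|<\delta$.
\end{lemma}

\begin{proof}
Write $y=(x,t)\in I^n$ and $b^N_k(r)=\binom Nk r^k(1-r)^{N-k}$. Let $g$ be the Bernstein polynomial
\[
g(y)=\sum_{k\in\{0,\dots,N\}^n}f(k/N)\prod_l b^N_{k_l}(y_l).
\]
Differentiating, with $e_j$ the $j$th basis vector, gives
\[
\partial_jg(y)=\sum_{k:\,k_j<N}\frac{f((k+e_j)/N)-f(k/N)}{1/N}\;b^{N-1}_{k_j}(y_j)\prod_{l\ne j}b^N_{k_l}(y_l).
\]
In both sums the weights form a probability distribution, under which the mean square of $|k/N-y|$ is $O(1/N)$, uniformly in $y$. Since $f$ and $\partial_xf$ are uniformly continuous, it follows, using the mean value theorem in the second sum, that $g\to f$ and $\partial_xg\to\partial_xf$ uniformly. So $\|u\|<\delta$ for large $N$.

The difference quotients of $f$ in $t$ are positive. Hence $\partial_tg>0$, and $z+u=g$ increases strictly along flow segments. Finally, if $f$ vanishes identically on $t=0$ or on $t=1$, then so does $g$. Thus $u=0$ on $B\cap\partial_hM$.
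\end{proof}

\section{From $C^{1,0}$ foliations to $C^{\infty,0}$ foliations}

For $n=3$, the next result is Theorem~4.1 of \cite{KR}.

\begin{thm}\label{main}
Let $\F$ be a $C^{1,0}$ foliation of a compact manifold $M$, and let $\Phi$ be a smooth transverse flow. There is a $C^0$ small, flow compatible isotopy of $M$ that takes $\F$ to a $C^{\infty,0}$ foliation.
\end{thm}

\begin{proof}
Cover $M$ by the interiors of finitely many flow boxes $B_i$, with coordinates $(x_i,z_i)$ and plaque parameters $t_i$. If $\partial M\neq\emptyset$, extend $M$, $X$ and the coordinates slightly past the boundary. Choose smooth functions $\chi_i\ge0$, with sum $1$ near $M$, such that $\supp\chi_i$ is compact and meets $M$ only in $\inter B_i$. By compactness there is $\eta>0$ such that, for $p\in M$ and $|s|\le\eta$, we have $\sum\chi_i(\phi_sp)=1$ and
\begin{equation}\label{eta}
\phi_sp\in\supp\chi_i\quad\Longrightarrow\quad p\in\inter B_i .
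\end{equation}
Let $0<\delta\le\eta/2$, and let $g_i$ and $u_i$ be given by Lemma~\ref{local}. For $p\in M$ and $|s|\le\eta$, put
\[
E(p,s)=\sum_i\chi_i(\phi_sp)\,\bigl(s-u_i(p)\bigr).
\]
By \eqref{eta}, $u_i(p)$ is defined wherever it is needed.

\smallskip
\noindent{\sl The equation $E=0$ has a small solution.}
We have $E=s-\sum\chi_i(\phi_sp)u_i(p)$. So $E$, $\partial_sE$ and the leafwise differential $d_\F E$ in the variable $p$ are continuous, and
\[
|E-s|<\delta,\qquad|\partial_sE-1|\le C\delta,\qquad|d_\F E|\le C\delta,
\]
where $C$ depends only on $\Phi$ and the $\chi_i$. Take $\delta$ so small that $C\delta\le1/2$. Then $E(p,\cdot)$ is strictly increasing and has a unique zero $u(p)$, with $|u(p)|<\delta$. By the implicit function theorem, $u$ and $d_\F u=-d_\F E/\partial_sE$ are continuous, and $\|u\|\le(1+2C)\delta$. On $\partial_hM$ the $u_i$ vanish, and therefore so does $u$.

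\smallskip
\noindent{\sl The solution keeps the leaves in order.}
Let $p$ and $p'=\phi_ap$ be the ends of a flow segment in $M$, with $0<a\le\eta/2$. Put $s=u(p)$ and $q=\phi_sp=\phi_{s-a}p'$. If $\chi_i(q)>0$, then the segment lies in $B_i$ by \eqref{eta}, and so $a+u_i(p')>u_i(p)$. Therefore
\[
E(p',s-a)=\sum_i\chi_i(q)\bigl(s-a-u_i(p')\bigr)<\sum_i\chi_i(q)\bigl(s-u_i(p)\bigr)=0.
\]
Since $E(p',\cdot)$ is increasing, $a+u(p')>s=u(p)$. Thus $u$ is a displacement. As $\delta$ can be taken arbitrarily small, Lemma~\ref{isotopy} gives a $C^0$ small, flow compatible isotopy ending at $h(p)=\phi_{u(p)}(p)$.

\smallskip
\noindent{\sl The new leaves are smooth.}
Fix $p_0$ and let $q_0=h(p_0)$. Near $q_0$, only the indices $i$ with $q_0\in\supp\chi_i$ contribute, and for these $p_0\in\inter B_i$. Work in one of these boxes, dropping its subscript. By \eqref{overlap}, $t_i=\theta_i(t)$ near $p_0$, with $\theta_i$ continuous. Write $\theta=(\theta_i)$.

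Let $p=(x,f(x,t))$ be near $p_0$, and let $q=\phi_sp$ with $s$ near $u(p_0)$. Then $x_i(q)=x_i(p)$ and $z_i(q)=z_i(p)+s$, so the definition of $u_i$ gives
\[
s-u_i(p)=z_i(q)-g_i\bigl(x_i(q),\theta_i(t)\bigr).
\]
Hence $E(p,s)=G(q,\theta(t))$, where
\begin{equation}\label{G}
G(q,y)=\sum_i\chi_i(q)\,\bigl(z_i(q)-g_i(x_i(q),y_i)\bigr).
\end{equation}
The function $G$ is smooth in all of its variables, and $\partial_zG=\partial_sE\ge1/2$ at the points in question. So $G=0$ is locally solved by a smooth function $z=Z(x,y)$. Near $q_0$, the plaques of $h\F$ are therefore the graphs
\begin{equation}\label{Z}
z=Z(x,\theta(t)).
\end{equation}
Every $x$-derivative of the right side is continuous in $(x,t)$. Thus $h\F$ is $C^{\infty,0}$.
\end{proof}

\begin{remark}
Transverse orientability is not essential here. Take $X$ to be a unit vector field defined up to sign. Reversing $X$ changes the signs of $s$, $u_i$ and $u$ together, and leaves $h_\lambda$ unchanged.
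\end{remark}

\section{Measured foliations}

A {\sl transverse measure} $\mu$ for $\F$ assigns to each compact transverse arc a finite measure with full support and no atoms, compatibly with restriction and with sliding along leaves. In \eqref{Z}, the only possible lack of smoothness is in $\theta$, and a transverse measure removes it. This gives Theorem~5.4 of \cite{KR}.

\begin{thm}\label{measured}
If $\F$ has a transverse measure $\mu$, the isotopy of Theorem~\ref{main} can be chosen to take $(\F,\mu)$ to the smooth measured foliation defined by a smooth, closed, nonsingular $1$-form.
\end{thm}

\begin{proof}
In the proof of Theorem~\ref{main}, parametrize the plaques of each $B_i$ so that $\mu$ is a constant multiple of $dt_i$. Then each $\theta_i$ is affine with positive slope. So $Z(x,\theta(t))$ is smooth in $(x,t)$, and by \eqref{G},
\[
\frac{\partial}{\partial t}Z(x,\theta(t))=\frac{\sum_i\chi_i\,(\partial_tg_i)\,\theta_i'}{\partial_zG}>0 .
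\]
Thus \eqref{Z} gives smooth foliation charts for $h\F$. In each of them $h_*\mu$ is a positive constant multiple of $dt$, and these closed forms agree on overlaps.
\end{proof}

\begin{cor}
If $\F$ is measured and $\partial_hM=\emptyset$, then $\F$ is $C^0$ approximated by smooth fibrations over $S^1$.
\end{cor}

\begin{proof}
We apply Tischler's argument \cite{Ti} to the form given by Theorem~\ref{measured}. Add a small closed form to make its periods rational, keeping it positive on $X$. A multiple of the result integrates to a map $M\to S^1$. This is a submersion on $M$ and on $\partial M$, and hence a fibration.
\end{proof}

\section{Denjoy blowup}

Let $L$ be a countable union of leaves of $\F$, regarded as a manifold with the leaf topology. Let $\cL$ be an {\sl almost horizontal} foliation of $L\times I$, that is, one transverse to the $I$ fibers for which $L\times\partial I$ is a union of leaves. Suppose that $\F$ and $\cL$ are $C^{k,0}$, where $1\le k\le\infty$. The following is Definition~7.1 of \cite{KR}, with its conditions regrouped.

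\begin{definition}\label{denjoy}
A foliation $\F'$ transverse to $\Phi$ is a {\sl Denjoy blowup of $\F$ along $L$ by $\cL$} if there are continuous maps $j:L\times I\to M$ and $\pi:M\to M$ such that
\begin{enumerate}
\item $j$ is injective, is a $C^k$ immersion with open image on $L\times(0,1)$, sends fibers into flow lines, and sends the components of $L\times\partial I$ to leaves of $\F'$,
\item $\pi^{-1}(p)$ is $j(\{p\}\times I)$ for $p\in L$, and is a point otherwise,
\item $\pi$ sends leaves of $\F'$ to leaves of $\F$,
\item $\pi=\pi_1$ for a homotopy $\pi_\lambda$ from the identity that preserves flow lines, is $C^k$ on the leaves of $\F'$, and is an isotopy for $\lambda<1$, and
\item a homeomorphism of $L\times I$ that is $C^k$ on leaves takes $\cL$ to $j^*\F'$.
\end{enumerate}
\end{definition}

The next result contains Theorem~7.3 of \cite{KR}.

\begin{thm}\label{blowup}
There are $C^{\infty,0}$ Denjoy blowups of $\F$ along $L$ by $\cL$ arbitrarily $C^0$ close to $\F$. If $\F$ is $C^{\infty,0}$ and $K\subset M\setminus L$ is compact, then $\pi_\lambda$ can be chosen to fix $K$ pointwise. In particular, if $K$ is the union of the horizontal faces of a flow box decomposition, the blowup restricts to a blowup in each box of the decomposition.
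\end{thm}

\begin{proof}
Suppose first that $\F$ is $C^{\infty,0}$. Form the set $\widehat M=(M\setminus L)\sqcup(L\times I)$, with the collapsing map $c:\widehat M\to M$. Its leaves are those of $\cL$ and those of $\F$ outside $L$. Since $\cL$ is a product over any disk, the preimage of a flow box is an ordered family of plaques, each projecting bijectively to $D$. We will place $\widehat M$ in $M$ by moving its points along the flow.

\smallskip
\noindent{\sl The series.}
For $m=1,2,\dots$, choose a flow box $N_m$ disjoint from $K$, a plaque $D_m\subset L$ of $N_m$, and a smooth function $W_m\ge0$ supported in $\inter N_m$. Do this so that each $p\in L$ lies in some $D_m$ with $W_m(p)>0$, and so that $N_m\cap\partial_hM\subset D_m$.

Define $\kappa_m$ on $c^{-1}(N_m)$ to be $0$ below $D_m$ and $1$ above $D_m$. On $D_m\times I$, let it be a continuous function that is constant on the plaques of $\cL$ and increases strictly from $0$ to $1$ on each fiber. If the flow leaves $M$ through $D_m$, subtract $1$ from $\kappa_m$. Put
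\[
v_m=\kappa_m\cdot(W_m\circ c),\qquad v=\sum_m v_m,
\]
where $v_m$ is zero outside $c^{-1}(N_m)$.

Fix a small $\delta>0$ and finitely many flow boxes $B_i$ whose interiors cover $M$. Along any plaque over $B_i$, the function $v_m$ is locally $W_m(x,f_i(x,t))$ times a constant in $[-1,1]$. After scaling $W_m$ down, we may therefore assume that $v_m$ has $C^m$ norm at most $2^{-m}\delta$ on all these plaques, and that $|XW_m|\le2^{-m-1}$. Then $v$ is smooth on each plaque, its $C^1$ norm is at most $\delta$, and each of its derivatives is bounded independently of the plaque.

\smallskip
\noindent{\sl The new foliation.}
Parametrize a flow line by time $a$. Its lift to $\widehat M$ is an ordered set, connected in the order topology. On it, $a$ and the $v_m$ are continuous, and hence so is $v$. In $c^{-1}(N_m)$, the function $\kappa_m$ is nondecreasing along the flow and $|\kappa_m|\le1$. So when $a$ increases by $\Delta a$, the term $v_m$ falls by at most $2^{-m-1}\Delta a$, and $a+v$ rises by at least $\Delta a/2$. On an inserted interval, every $v_m$ is nondecreasing and some $v_m$ is strictly increasing. Thus $a+v$ is continuous and strictly increasing. Since $v$ is bounded and vanishes at any endpoints of the lifted line, it follows as in Lemma~\ref{isotopy} that
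\[
H:\widehat M\to M,\qquad H(\hat p)=\phi_{v(\hat p)}(c(\hat p)),
\]
is a bijection that preserves order along flow lines.

Consequently, $H$ takes the plaques over $B_i$ to disjoint graphs $z=f_i+v$ that fill the region between the lowest and the highest of them. Write these as $z=g(x,\tau)$, where $\tau$ is the height over $x=0$. For fixed $x$, the map $\tau\mapsto g(x,\tau)$ is an increasing bijection of intervals, so it is continuous. All $x$-derivatives of $g$ are bounded, so by the Arzel\`a--Ascoli theorem they are continuous in $(x,\tau)$. These regions are therefore flow boxes, with interiors covering $M$, for a $C^{\infty,0}$ foliation $\F'$ whose leaves are the images of those of $\widehat M$. Heights and slopes have changed by at most $\delta$, so $T\F'\to T\F$ as $\delta\to0$.

\smallskip
\noindent{\sl The maps $\pi$ and $j$.}
Set
\[
\pi=c\circ H^{-1},\qquad j(p,r)=\phi_{(1-r)v(p,0)+r\,v(p,1)}(p).
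\]
The functions $v(\cdot,0)<v(\cdot,1)$ are smooth on $L$, and $j$ parametrizes each $H(\{p\}\times I)$ linearly. This gives (1), (2) and (3) of Definition~\ref{denjoy}. Locally $\pi(x,g(x,\tau))=(x,f_i(x,t(\tau)))$, where $t(\tau)$ is a nondecreasing surjection of intervals and so is continuous. Hence $\pi(q)=\phi_{\sigma(q)}(q)$, with $\sigma=-v\circ H^{-1}$ continuous and smooth on leaves. As $a+\sigma$ is nondecreasing on flow lines, $a+\lambda\sigma$ is strictly increasing for $\lambda<1$, and $\pi_\lambda(q)=\phi_{\lambda\sigma(q)}(q)$ satisfies (4). The homeomorphism in (5) is
\[
j^{-1}H(p,r)=\Bigl(p,\ \frac{v(p,r)-v(p,0)}{v(p,1)-v(p,0)}\Bigr).
\]
Since $v=0$ on $K$, each $\pi_\lambda$ fixes $K$, and so preserves any union of flow segments with endpoints in $K$. This completes the proof when $\F$ is $C^{\infty,0}$.

In general, let $h$ be given by Theorem~\ref{main}. It is a $C^k$ diffeomorphism on each leaf, being locally the vertical projection between two $C^k$ graphs. Blow up $h\F$ along $h(L)$ by $(h\times\mathrm{id})\cL$, and replace $\pi$ by $h^{-1}\pi$ and $j$ by $j\circ(h\times\mathrm{id})$. The new $\pi$ is again nondecreasing on flow lines, and moves points for a time that is continuous and $C^k$ on leaves. So (4) holds as before, and the other conditions are preserved.
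\end{proof}

\end{document}
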